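\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,fullpage}

\title{Heisenberg Idempotents via the Identity Component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_l}
\newcommand{\Meg}{\M_e^{\Gamma}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}

\begin{document}
\maketitle

\section{Introduction}
We work over an algebraically closed field of characteristic $p>0$, with $\Ql$-coefficients for a prime $l\neq p$, and we trivialize Tate twists once and for all. Throughout, $G$ is a smooth algebraic group, not necessarily connected, whose identity component $H$ is unipotent, and $\Gamma=G/H$. We write $\D(G)$ for the bounded constructible derived category of $G$, and $\D_H(G)$ and $\D_G(G)$ for its equivariant versions with respect to conjugation. All three are monoidal under convolution with compact supports. Commutators are $[x,y]=xyx^{-1}y^{-1}$.

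\subsection{Heisenberg Idempotents}
Fix a closed connected subgroup $N\subset H$, normal in $G$, with $H/N$ commutative, and put $n=\dim N$. Fix also a $G$-equivariant multiplicative local system $\L$ on $N$. Pulling $\L$ back along commutators defines a homomorphism $\phi_\L$ from the perfectization of $H/N$ to its Serre dual \cite[\S A.13]{B}. We assume that $(N,\L)$ is admissible, that is, that $\phi_\L$ is an isogeny. This hypothesis will be used only in the following form. The set
\[
K=\{k\in H \mid \text{the pullback of $\L$ along $H\to N$, $h\mapsto[h,k]$, is trivial}\}
\]
is a subgroup containing $N$, and $K/N=\ker\phi_\L$ is \emph{finite}.

The Heisenberg idempotent attached to these data is $e=\L[2n]\in\D_G(G)$, extended by zero from $N$. Its Hecke subcategories $e\D_H(G)$ and $e\D_G(G)$ consist of the objects $M$ with $e*M\cong M$. Let $\M_e^{perv}$ be the category of perverse sheaves in $e\D_H(G)$, and put $\M_e=\M_e^{perv}[n]$.

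\subsection{Main Results}
We give a short proof of the four theorems below. They were conjectured by Drinfeld and proved by Deshpande \cite{De}, and Boyarchenko and Drinfeld \cite{BD} deduce from them the structure of $\mathbb L$-packets of character sheaves on unipotent groups.

\begin{thm}\label{Main1}
The category $\M_e^{perv}$ is abelian and semisimple, and has finitely many isomorphism classes of simple objects. Each simple object is a shift of a local system on a closed smooth subvariety of $G$. The canonical functor $D^b(\M_e^{perv})\to e\D_H(G)$ is an equivalence.
\end{thm}

The proof in \cite{De} treats each coset of $H$ geometrically. It develops a theory of quasi-equivariant complexes, classifies them on each orbit of $H\ltimes N$ using central extensions of stabilizers, and bounds the number of orbits by Serre duality and a dimension count. We need none of this, because \emph{the identity coset controls all the others}. Objects supported on $H$ are just graded vector spaces (\S\ref{s:identity}). If $M\neq0$ is supported on a coset, duality makes $e$ a direct summand of $M*M^\vee$. Hence every $L$ supported on that coset is functorially a direct summand of
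\[
M*(M^\vee*L),
\]
and $M^\vee*L$ is supported on $H$. Semisimplicity, the vanishing of higher Ext groups and finiteness all follow from this observation (\S\ref{s:retract}).

\begin{thm}\label{Main2}
If $M,L\in\M_e$, then $M*L\in\M_e$. Thus $\M_e$ is monoidal, with unit $e$.
\end{thm}

\begin{thm}\label{Main3}
The monoidal category $\M_e$ is rigid, and so it is a fusion category.
\end{thm}

In \S\ref{s:rigid} we reverse the order of \cite{De} and prove rigidity first, in the whole category $e\D_H(G)$. Artin's theorem bounds the perverse degrees of $M*L$ on one side, and rigidity then gives the bound on the other side. This removes the computation of $M^\vee*M$ and the argument built on it in \cite[\S\S5.2--5.3]{De}. The general rigidity theorem of Etingof and Penneys \cite{EP} for semisimple braided categories is not needed.

The equivariantization $\Meg$ is the full subcategory of $e\D_G(G)$ formed by the objects whose underlying complex lies in $\M_e$. It inherits the braiding $\beta$ and the twist $\theta$ of $\D_G(G)$ (see \S\ref{s:ribbon}).

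\begin{thm}\label{Main4}\mbox{}
\begin{itemize}
\item[(i)] The category $\Meg$ is abelian and semisimple, and has finitely many isomorphism classes of simple objects. The complex underlying a simple object is a shift of a local system on a closed smooth subvariety of $G$. The canonical functor $D^b(\Meg)\to e\D_G(G)$ is an equivalence.
\item[(ii)] With the braiding $\beta$, it is a braided fusion category.
\item[(iii)] The twist $\theta$ is a ribbon structure on $\Meg$, and the resulting ribbon category is modular.
\end{itemize}
\end{thm}

For modularity, \cite{De} appeals to the theory of biextensions and their quadratic forms \cite[Appendix A]{B}, and to \cite[Prop.~4.56]{DGNO}. In \S\ref{s:modular} we use instead one vanishing lemma for the pullback of $\L$ under the commutator map. It shows both that every coset supports a nonzero object and that the braiding on the identity coset is non-degenerate.

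We take as known the six operations, Artin's theorem, the formal properties of $e$, $\beta$ and $\theta$, and the characterization of modular categories by transparent objects. The last three are stated where they are used. No result of \cite{De} is assumed.

\subsection{Acknowledgments}
Several ingredients are borrowed. The duality of \S\ref{s:duality}, the description of the identity coset and the use of Artin's theorem come from \cite{De}. The proof of Proposition \ref{rigid} is a condensed form of the argument in \cite[\S6]{De}, which credits Boyarchenko with a simplification. The idea behind Proposition \ref{key} is familiar for strongly graded rings \cite{Da}, and for graded fusion categories \cite[\S6]{ENO}, where semisimplicity and rigidity are hypotheses. Arote and Deshpande \cite{AD} compute the cohomology of a bimultiplicative local system in two ways, let translations act on it, and deduce non-degeneracy from a change of basis formula. Proposition \ref{nondeg} keeps just one of their translation operators. The argument in \S\ref{s:final} is the standard one for equivariantizations; compare \cite[\S4.4.8]{DGNO}.

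\section{The categories $\D_H(G)$ and $e\D_H(G)$}
We often describe an isomorphism of sheaves by its effect on stalks. Such a formula always stands for an isomorphism over the whole variety in which the variables range.

\subsection{Convolution and equivariance}
Let $\mu$ be the multiplication of $G$, so that $M*L=\mu_!(M\boxtimes L)$. Let $\delta_g$ be the skyscraper sheaf at $g$ and let $\un=\delta_1$. In $\D(G)$, morphism spaces are finite dimensional and idempotents split. So every object is a finite direct sum of indecomposable ones.

An equivariant complex is a complex $M$ with isomorphisms $M_x\cong M_{gxg^{-1}}$ satisfying the cocycle condition. As a variety, $H$ is an affine space, so pullback along the projection $H\times G\to G$ is fully faithful. Hence $H$-equivariance is a property, and $\D_H(G)$ is a full subcategory of $\D(G)$ closed under direct summands \cite[\S1.3]{BD}.

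There is a morphism $\un\to e$ which becomes invertible after convolution with $e$ \cite[Prop.~8.1(a)]{B}. Also $e*M\cong M*e$ for all $M$, since $e$ is $G$-equivariant. It follows that the Hecke subcategories are monoidal with unit $e$, and closed under direct summands \cite[\S2]{BD}. We put
\[
\C=e\D_H(G)=\bigoplus_{\gamma\in\Gamma}\C_\gamma,
\]
where $\C_\gamma$ consists of the objects supported on the coset $G_\gamma\subset G$ lying over $\gamma$. Then $\C_\gamma*\C_{\gamma'}\subset\C_{\gamma\gamma'}$.

\begin{lem}\label{criterion}
A complex $M\in\D(G)$ lies in $\C$ if and only if there are isomorphisms
\begin{equation}\label{conditions}
M_{hxh^{-1}}\cong M_x\ \text{ on } H\times G,\qquad M_{ax}\cong\L_a\otimes M_x\ \text{ on } N\times G.
\end{equation}
\end{lem}
\begin{proof}
The first condition is $H$-equivariance. The second holds for $e$, hence for any $e*M$ by base change. Conversely, if it holds for $M$, then $e*M\cong\mu_!\mu^*M[2n]\cong M$, because the fibers of $\mu:N\times G\to G$ are affine spaces of dimension $n$.
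\end{proof}

\subsection{Duality}\label{s:duality}
Let $\iota$ be the inversion of $G$ and $\mathbb D$ the Verdier duality functor. Put $L^\vee=\mathbb D\iota^*L[2n]$. Then $L^{\vee\vee}\cong L$ and $e^\vee\cong e$. This functor interchanges ${}^p\D^{\geq-n}(G)$ and ${}^p\D^{\leq-n}(G)$.

\begin{lem}\label{duality}
If $L\in\C_\gamma$, then $L^\vee\in\C_{\gamma^{-1}}$. For $M,L\in\C$ there is a canonical isomorphism
\[
\Hom(M,L^\vee)\cong\Hom(M*L,e).
\]
\end{lem}
\begin{proof}
The functor $(\cdot)^\vee$ preserves $H$-equivariance. It turns the second condition in (\ref{conditions}) into its mirror image, which gives $L^\vee*e\cong L^\vee$. This proves the first claim. The stalk of $M*L$ at $1$ is $R\Gamma_c(G,M\otimes\iota^*L)$, so Verdier duality gives
\[
\Hom(M,L^\vee)\cong\Hom(M*L,\un[2n]).
\]
Applying this to the pair $(M*L,e)$ in place of $(M,L)$ identifies $\Hom(M*L,e)$ with the same space.
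\end{proof}

Let $\ev_L:L^\vee*L\to e$ correspond to the identity of $L^\vee$. The isomorphism of the lemma is then $f\mapsto\ev_L\circ(f*L)$.

\section{Semisimplicity of $e\D_H(G)$}

\subsection{The identity component}\label{s:identity}
For $k\in K$ let $e^k=e*\delta_k$. It is supported on $Nk$, with stalk $\L_a[2n]$ at $ak$. Its isomorphism class depends only on $Nk$, and $e^k*e^{k'}\cong e^{kk'}$.

\begin{prop}\label{identity}
The objects $e^k[m]$, for $k\in K$ and $m\in\mathbb Z$, lie in $\C_1$ and are invertible. They identify $\C_1$, as a linear category, with the category of finite dimensional vector spaces graded by $(K/N)\times\mathbb Z$.
\end{prop}
\begin{proof}
The identity $h(ak)h^{-1}=(hah^{-1})[h,k]k$ and the definition of $K$ show that $e^k$ is $H$-equivariant. So $e^k\in\C_1$, and its inverse is $e^{k^{-1}}$.

Let $M\in\C_1$ and fix $x\in H$. By (\ref{conditions}), as $h$ ranges over $H$ we have
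\[
M_x\cong M_{hxh^{-1}}\cong\L_{[h,x]}\otimes M_x.
\]
If $M_x\neq0$, this forces $x\in K$. Thus $M$ is supported on finitely many cosets $Nk$. By the second condition in (\ref{conditions}), its restriction to $Nk$ is a direct sum of shifts of $e^k$. Finally, $\Hom(e^k,e^k[m])=H^m(N,\Ql)$ is $\Ql$ for $m=0$ and is zero otherwise.
\end{proof}

\subsection{The other components}\label{s:retract}

\begin{prop}\label{key}\mbox{}
\begin{itemize}
\item[(a)] For every morphism $f:L\to L'$ in $\C$ there is $g:L'\to L$ with $fgf=f$. In particular, a nonzero $f$ is a split monomorphism if $L$ is indecomposable, and a split epimorphism if $L'$ is indecomposable.
\item[(b)] If $M\in\C_\gamma$ is indecomposable, then every indecomposable object of $\C_\gamma$ is isomorphic to $M*e^k[m]$ for some $k\in K$ and $m\in\mathbb Z$.
\end{itemize}
\end{prop}
\begin{proof}
Statement (a) holds in $\C_1$ by Proposition \ref{identity}. Let $M\in\C_\gamma$ be nonzero. By Lemma \ref{duality},
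\[
\Hom(M*M^\vee,e)\cong\Hom(M,M)\neq0.
\]
Since $M*M^\vee\in\C_1$, it has $e$ as a direct summand. So the identity functor of $\C_\gamma$ is a retract of the functor $\Phi(L)=M*(M^\vee*L)$. Let $i:\id\to\Phi$ and $r:\Phi\to\id$ be natural transformations with $ri=\id$.

(a) We may assume that $f$ is a morphism in $\C_\gamma$. Then $M^\vee*f$ is a morphism in $\C_1$, so it satisfies (a). Convolving with $M$, we obtain $g'$ with $\Phi(f)g'\Phi(f)=\Phi(f)$. Put $g=r_L\,g'\,i_{L'}$. By naturality,
\[
fgf=r_{L'}\,\Phi(f)\,g'\,\Phi(f)\,i_L=r_{L'}\,\Phi(f)\,i_L=f.
\]
If $f\neq0$, then $gf$ and $fg$ are nonzero idempotents, which gives the remaining assertions.

(b) Let $L\in\C_\gamma$ be indecomposable. By Proposition \ref{identity}, $\Phi(L)$ is a direct sum of objects $M*e^k[m]$. These are indecomposable because $e^k[m]$ is invertible. Some component of $i_L:L\to\Phi(L)$ is nonzero, and by (a) it is an isomorphism.
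\end{proof}

\subsection{Proof of Theorem \ref{Main1}}
By an \emph{orbit} we mean an orbit $O_x=\{ahxh^{-1}\mid a\in N,\ h\in H\}$ of $H\ltimes N$ on $G$. The map $h\mapsto[h,x]N$ is a homomorphism $H\to H/N$. So $O_x$ is a coset of a closed connected subgroup of $H$, and in particular it is closed and smooth.

Let $M\in\C$ be indecomposable. Let $\mathcal H^j(M)$ be its highest nonzero cohomology sheaf, and let $\F\neq0$ be the restriction of this sheaf to some orbit, extended by zero. The conditions (\ref{conditions}) pass from $M$ to $\F$. So $\F\in\C$, and by homogeneity $\F$ is a local system on the orbit. The natural morphism $M\to\F[-j]$ is nonzero, hence a split monomorphism by Proposition \ref{key}(a). Thus $M$ is a shift of a local system on one orbit, and exactly one shift of $M$ is perverse.

By Proposition \ref{key}(b), there are at most $|\Gamma|\cdot|K/N|$ indecomposable objects up to shift and isomorphism. By Proposition \ref{key}(a), there are no nonzero morphisms between non-isomorphic ones. The endomorphisms of each form a finite dimensional division algebra, which must be $\Ql$. Hence $\M_e^{perv}$ is semisimple abelian with finitely many simple objects, and
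\begin{equation}\label{split}
\C=\bigoplus_{m\in\mathbb Z}\M_e^{perv}[m],
\end{equation}
with no nonzero morphisms between different summands. The category $D^b(\M_e^{perv})$ has the same description, so the canonical functor is an equivalence. \qed

\section{Rigidity and convolution of perverse sheaves}\label{s:rigid}

\subsection{Rigidity of $e\D_H(G)$}

\begin{prop}\label{rigid}
For every $M\in\C$, the morphism $\ev_M$ exhibits $M^\vee$ as a left dual of $M$. Since $M^{\vee\vee}\cong M$, the category $\C$ is rigid.
\end{prop}
\begin{proof}
We may assume that $M$ is indecomposable. The morphism $\ev=\ev_M$ is nonzero, hence a split epimorphism. So $M*\ev:M*M^\vee*M\to M$ is nonzero. Now $M*M^\vee\in\C_1$ is a direct sum of invertible objects. For one of the summands $s:X\to M*M^\vee$, the morphism
\[
u=(M*\ev)\circ(s*M):X*M\longrightarrow M
\]
is therefore nonzero. It is an isomorphism by Proposition \ref{key}(a). Put $v=X^{-1}*u:M\to X^{-1}*M$, and define $\coev$ as the composite
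\[
e\cong X^{-1}*X\xrightarrow{\ X^{-1}*s\ }X^{-1}*M*M^\vee\xrightarrow{\ v^{-1}*M^\vee\ }M*M^\vee.
\]
Then $(M*\ev)\circ(\coev*M)=v^{-1}v=\id_M$. This identity shows that the other composite $z=(\ev*M^\vee)\circ(M^\vee*\coev)$ satisfies $\ev\circ(z*M)=\ev$. By Lemma \ref{duality}, $z=\id_{M^\vee}$.
\end{proof}

\subsection{Proof of Theorems \ref{Main2} and \ref{Main3}}
Let $M,L\in\M_e$. The $N$-torsor $G\to N\backslash G$ is trivial, because its base is affine and $N$ is a successive extension of copies of $\mathbb G_a$. So there is a closed subvariety $S\subset G$ such that $\mu:N\times S\to G$ is an isomorphism. By (\ref{conditions}), this isomorphism identifies $L$ with $e\boxtimes P$, where $P=L|_S[-2n]$. As $L[-n]\cong\L[n]\boxtimes P$ is perverse, so is $P$. Regarding $P$ as a perverse sheaf on $G$, we have $L\cong e*P$, and hence $M*L\cong M*P$.

Artin's theorem says that $f_!$ preserves ${}^p\D^{\geq0}$ when $f$ is affine \cite[Cor.~4.1.2]{BBD}. Applied to $\mu:G\times G\to G$, it gives
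\[
M*L\cong\mu_!(M\boxtimes P)\in{}^p\D^{\geq-n}(G).
\]
The same holds for $L^\vee*M^\vee$, since $(\cdot)^\vee$ preserves $\M_e$. By rigidity $L^\vee*M^\vee\cong(M*L)^\vee$, so $M*L\in{}^p\D^{\leq-n}(G)$ as well. Thus $M*L\in\M_e$, which proves Theorem \ref{Main2}.

The monoidal subcategory $\M_e\subset\C$ is closed under duals, and its unit $e$ is simple. Together with Theorem \ref{Main1}, this proves Theorem \ref{Main3}. \qed

\section{Modularity of $\Meg$}\label{s:modular}

\subsection{The ribbon fusion category $\Meg$}\label{s:ribbon}
Conjugation defines an action of $\Gamma$ on $\C$. A $G$-equivariant structure on $M\in\C$ is determined by, and can be recovered from, its restrictions to $\{g\}\times G$ for coset representatives $g$. This again follows from the full faithfulness of pullback along $H\times G\to G$. Thus $e\D_G(G)=\C^\Gamma$. Morphisms in this category are the $\Gamma$-invariant morphisms in $\C$, and the forgetful functor has the left adjoint $I(L)=\bigoplus_\gamma\gamma(L)$.

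The braiding $\beta_{M,L}:M*L\to L*M$ is obtained by applying $\mu_!$ to the isomorphism
\begin{equation}\label{braiding}
M_x\otimes L_y\longrightarrow L_{xyx^{-1}}\otimes M_x
\end{equation}
given by the equivariance of $L$, which covers the map $(x,y)\mapsto(xyx^{-1},x)$. The twist $\theta_M$ acts on $M_x$ as the element $x$ of the centralizer of $x$. They satisfy $\theta_{M*L}=\beta_{L,M}\beta_{M,L}(\theta_M*\theta_L)$; see \cite[\S A.5]{BD}.

\begin{prop}\label{ribbon}
Statements (i) and (ii) of Theorem \ref{Main4} hold, and $\theta$ is a ribbon structure on $\Meg$.
\end{prop}
\begin{proof}
Averaging splittings over $\Gamma$ shows that the abelian category $\Meg$ is semisimple. By adjunction, each simple object is a summand of $I(L)$ for a simple $L\in\M_e$, so there are finitely many. The conjugates of $L$ are equally shifted local systems on orbits of equal dimension, and two orbits are equal or disjoint. This gives the description of the simple objects. The decomposition (\ref{split}) is $\Gamma$-stable, which gives the equivalence in (i).

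If $M$ is $G$-equivariant, so is $M^\vee$. The morphism $\ev_M$ is $\Gamma$-invariant because it is canonical, and $\coev_M$ is invariant because it is determined by $\ev_M$. So $M^\vee$ is dual to $M$ in $\Meg$, and (ii) follows.

It remains to check that $\theta_{M^\vee}=\theta_M^\vee$, and we may take $M$ simple. Then $M$ is a shift of an equivariant local system $\F$ on a smooth subvariety, and $\theta_M$ is a scalar $t$. Up to shift, the stalk of $M^\vee$ at $x^{-1}$ is the contragredient $\F_x^*$ of the representation $\F_x$ of the centralizer of $x$. Since $x$ acts on $\F_x$ by $t$, its inverse acts on $\F_x^*$ by $t$.
\end{proof}

\subsection{The commutator local system}
Let $\E$ be the local system with stalks $\E_{x,y}=\L_{[x,y]}$ on the closed set of pairs $(x,y)\in G\times G$ with $[x,y]\in N$. We have $[y,x]=[x,y]^{-1}$ and $[xx',y]=x[x',y]x^{-1}[x,y]$. Since $\L$ is multiplicative and equivariant, these identities give
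\begin{equation}\label{bimult}
\E_{y,x}\cong\E_{x,y}^{-1},\qquad \E_{xx',y}\cong\E_{x,y}\otimes\E_{x',y}
\end{equation}
wherever the right sides are defined. For the same reason $\E$ is trivial on $G\times N$. It follows that $\E$ is trivial on $H\times Nk$ and on $Nk\times H$ for $k\in K$.

Let $H_\gamma\subset H$ be the preimage of the fixed points of $\gamma$ in $H/N$. For $x\in G_\gamma$ and $h\in H$, we have $[x,h]\in N$ exactly when $h\in H_\gamma$.

\begin{lem}\label{vanishing}
The restriction map $H_c^*(G_\gamma\times H_\gamma,\E)\to H_c^*(G_\gamma\times(H_\gamma\cap K),\E)$ is an isomorphism.
\end{lem}
\begin{proof}
Let $y\in H_\gamma\setminus K$. By (\ref{bimult}), the restriction of $\E$ to $G_\gamma\times\{y\}$ is a translate of the nontrivial multiplicative local system $\F=\E|_{H\times\{y\}}$. Push the isomorphism $\mu^*\F\cong\F\boxtimes\F$ forward along a projection $H\times H\to H$. This shows that $\F\otimes R\Gamma_c(H,\F)$ is constant, so $R\Gamma_c(H,\F)=0$. By base change, $\E$ has no compactly supported cohomology on the open complement $G_\gamma\times(H_\gamma\setminus K)$.
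\end{proof}

\begin{prop}\label{faithful}
For every $\gamma\in\Gamma$, the category $\C_\gamma$ is nonzero.
\end{prop}
\begin{proof}
The set $G_\gamma\times N$ is a connected component of $G_\gamma\times(H_\gamma\cap K)$, and $\E$ is trivial on it. So $H_c^*(G_\gamma\times H_\gamma,\E)\neq0$ by Lemma \ref{vanishing}. Projecting to the first factor, we find $x\in G_\gamma$ with $R\Gamma_c(\{x\}\times H_\gamma,\E)\neq0$.

Let $o:H\to G$ be the map $h\mapsto hxh^{-1}$. Then $e*o_!\Ql\in\C_\gamma$. The equation $ahxh^{-1}=x$ means that $a=[x,h]$. Hence the stalk of this object at $x$ is $R\Gamma_c(\{x\}\times H_\gamma,\E)[2n]\neq0$.
\end{proof}

\subsection{The braiding on $e\D_H(H)$}
Formula (\ref{braiding}) also defines a braiding on $\C_1=e\D_H(H)$. For $k\in K$, let $h\mapsto\rho(h,k)\in\L_{[h,k]}$ be the global section of $\E|_{H\times\{k\}}$ with $\rho(1,k)=1\in\L_1=\Ql$. For $k,k'\in K$, the multiplicative structure of $\L$ gives a scalar
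\[
B(k,k')=\rho(k,k')\,\rho(k',k)\in\L_{[k,k'][k',k]}=\Ql.
\]

\begin{lem}\label{monodromy}
The automorphism $\beta_{e^{k'},e^k}\beta_{e^k,e^{k'}}$ of $e^k*e^{k'}$ is the scalar $B(k,k')$.
\end{lem}
\begin{proof}
We omit shifts from stalks; they are all even. If $Nz=Nz'$, a morphism $e^z\to e^{z'}$ is multiplication by an element of $\L_{zz'^{-1}}$, namely the image of $1\in\L_1=(e^z)_z$. Composing morphisms multiplies these elements.

The isomorphism $\L_a\otimes\L_b\cong\L_{a\cdot kbk^{-1}}$ at the point $(ak,bk')$ identifies $e^k\boxtimes e^{k'}$ with $\mu^*e^{kk'}[2n]$ on $Nk\times Nk'$. Integrating along the fibers of $\mu$, which are copies of $N$, identifies $e^k*e^{k'}$ with $e^{kk'}$. Make the same identifications for the pair $(k',k)$. Then (\ref{braiding}) is the pullback under $\mu$ of a morphism $e^{kk'}\to e^{k'k}$, and this morphism is $\beta_{e^k,e^{k'}}$. We evaluate it at the point $(k,k')$.

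The equivariant structure of $e^{k'}$ sends $1\in(e^{k'})_{k'}$ to a section of $h\mapsto(e^{k'})_{hk'h^{-1}}=\L_{[h,k']}$ whose value at $h=1$ is $1$. This section is $\rho(\cdot,k')$. So $\beta_{e^k,e^{k'}}$ is multiplication by $\rho(k,k')$. By symmetry, $\beta_{e^{k'},e^k}$ is multiplication by $\rho(k',k)$.
\end{proof}

\begin{prop}\label{nondeg}
If $k\in K$ and $B(k,k')=1$ for all $k'\in K$, then $k\in N$.
\end{prop}
\begin{proof}
Apply Lemma \ref{vanishing} with $\gamma=1$, and then with the two factors interchanged. Restriction gives two decompositions of $W=H_c^*(H\times H,\E)$ into lines:
\[
\bigoplus_{Nk'\in K/N}H_c^*(H\times Nk',\E)\ \cong\ W\ \cong\bigoplus_{Nk'\in K/N}H_c^*(Nk'\times H,\E).
\]
Let $t(x,y)=(xk,y)$. Define $\tau:t^*\E\to\E$ as the isomorphism $\E_{xk,y}\cong\E_{x,y}\otimes\E_{k,y}$ followed by multiplication by $\rho(y,k)\in\E_{k,y}^{-1}$. The automorphism $T=\tau\circ t^*$ of $W$ is compatible with both restriction maps.

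Let $s$ be the global section of $\E$ on $H\times Nk'$ with $s(1,k')=1$. Then $\tau(t^*s)$ is a constant multiple of $s$, and its value at $(1,k')$ is $\rho(k,k')\rho(k',k)=1$. Moreover, $t$ acts trivially on $H_c^*(H\times Nk',\Ql)$, which is concentrated in the top degree. So the left decomposition shows that $T$ is the identity. In the right decomposition, $T$ carries the line indexed by $Nk$ to the line indexed by $N$. Hence $k\in N$.
\end{proof}

\subsection{Proof of Theorem \ref{Main4}}\label{s:final}
By Proposition \ref{ribbon}, only modularity remains. An object $M$ is called \emph{transparent} if $\beta_{L,M}\beta_{M,L}=\id$ for all $L$. A ribbon fusion category is modular if and only if every transparent object is a direct sum of copies of the unit \cite[\S8.20]{EGNO}.

Let $V$ be a finite dimensional representation of $\Gamma$ and let $L\in\Meg$. The double braiding of $L$ with the unit $e$ is trivial. By (\ref{braiding}), the double braiding of $L$ with $e\otimes V$ is therefore
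\begin{equation}\label{action}
\id\otimes\gamma\quad\text{on}\quad L|_{G_\gamma}\otimes V.
\end{equation}

Now let $M\in\Meg$ be transparent. Taking $L=M$ and $V$ the regular representation in (\ref{action}), we see that $M$ is supported on $H$. So its underlying complex is a direct sum of objects $e^k$. Each $e^{k'}$ is a summand of the complex underlying $I(e^{k'})\in\Meg$. By Lemma \ref{monodromy}, every $e^k$ occurring in $M$ satisfies $B(k,k')=1$ for all $k'\in K$, and so $k\in N$ by Proposition \ref{nondeg}. Thus $M\cong e\otimes V$ for the representation $V=\Hom_\C(e,M)$ of $\Gamma$.

Finally, let $\gamma\in\Gamma$. By Proposition \ref{faithful} and (\ref{split}), there is a nonzero object $L'\in\M_e$ supported on $G_\gamma$. Taking $L=I(L')$ in (\ref{action}), we see that $\gamma$ acts trivially on $V$. Hence $M$ is a direct sum of copies of $e$, and $\Meg$ is modular. \qed

\end{document}
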